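\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\newcommand{\real}{\mathbb{R}}
\newcommand{\inte}{\mathbb{N}}
\newcommand{\dee}{\mathbb{D}}
\newcommand{\lee}{\mathbb{L}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\varepsilon}
\newcommand{\En}{\mathcal{E}}

\title{Quasi-invariance of Poisson measures under\\ anticipating Sobolev shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a Poisson measure is quasi-invariant under every positive anticipating change of intensity $\lambda$ such that $\sqrt\lambda-1$ lies in the Sobolev space of the finite difference gradient. No quasi-nilpotence, contraction, invertibility or exponential moment condition is needed. This follows from a bound on the Hellinger distance, with a universal constant, which also covers adapted intensities having no regularity. Similar bounds are obtained on the discrete cube, on the Wiener space, and for interacting displacements of Poisson points. The proofs use an approximate chain rule for finite differences.
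\end{abstract}

\section{Introduction}

There are two classical reasons for a random shift $I+u$ of the Wiener space to preserve null sets. In the Girsanov theorem $u$ is adapted, and it may depend on the path in a merely measurable way. In the theorems of Ramer \cite{ramer} and Kusuoka \cite{kusuoka} the shift may anticipate, but it must be differentiable, with a Hilbert--Schmidt gradient $\nabla u$ such that $I+\nabla u$ is nondegenerate; cf.\ \cite{uz}. Shifts with quasi-nilpotent gradient stand between the two, as their densities keep the Girsanov form \cite{zz}.

On the Poisson space over a measure space $(X,\sigma)$, the deterministic and adapted cases are well understood. Replacing $\sigma$ by $\lambda\sigma$ gives an absolutely continuous law if and only if
\begin{equation}\label{sko}
\int_X\bigl(\sqrt{\lambda}-1\bigr)^2\,d\sigma<\infty ;
\end{equation}
cf.\ \cite{skorohod,takahashi}. The same integral governs predictable intensities; cf.\ \cite{js}, and \cite{cd} for recent work on adapted time changes. Anticipating theorems of Ramer type are available when the configuration points can be used as smooth coordinates; cf., for example, \cite{pri96}. On a general space, however, one only has the finite difference gradient
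\[
D_xF(\omega)=F(\omega\cup\{x\})-F(\omega),
\]
which comes with neither a chain rule nor a Jacobi formula. Privault \cite{pri12} obtained a Girsanov theorem in this setting for transformations $\tau(\omega,x)$ satisfying an exponential moment bound and the quasi-nilpotence condition
\begin{equation}\label{cyc}
D_{x_1}\tau(\omega,x_2)\cdots D_{x_k}\tau(\omega,x_1)=0,\qquad k\ge2 .
\end{equation}
This condition forbids, in particular, that two points influence each other.

Our aim is to allow arbitrary mutual influence, subject only to a Hilbert--Schmidt condition as in Ramer's theorem. The shifts generated by $D$ are those which add and remove points. Given a Poisson sample $\omega$ and a random function $\lambda(\omega,x)\ge0$, we keep each $x\in\omega$ with probability $1\wedge\lambda(\omega\setminus\{x\},x)$, and we add new points with intensity $(\lambda(\omega,x)-1)^+\sigma(dx)$. Call the result $\omega_\lambda$. It is Poisson with intensity $\lambda\sigma$ when $\lambda$ is deterministic. For bounded $F$ and $u$ and finite $\sigma$ one has
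\[
\frac{d}{dt}\Big|_{t=0}E[F(\omega_{1+tu})]=E\int_X u(\omega,x)D_xF\,\sigma(dx),
\]
so that $\omega_{1+u}$ is the counterpart of the Cameron--Martin shift $I+u$. Anticipating transformations by addition and removal of points go back to Picard \cite{picard}, and their absolute continuity was studied by Nicaise \cite{nicaise}; these are the works closest to ours. Poisson approximation of dependent thinnings by Stein's method is treated in \cite{schuh}.

Let $\lee_{2,1}$ be the usual space of Skorohod integrands, with norm
\[
\|v\|_{2,1}^2=E\int_Xv(x)^2\sigma(dx)+E\int_{X^2}(D_yv(x))^2\sigma(dx)\sigma(dy).
\]
We prove that the Hellinger distance to the Poisson measure $\pi_\sigma$ satisfies
\begin{equation}\label{intro}
d_H\bigl(\Law(\omega_\lambda),\pi_\sigma\bigr)\le C\,\bigl\|\sqrt\lambda-1\bigr\|_{2,1}
\end{equation}
with a universal constant, and that the two laws are equivalent whenever $\lambda>0$ and the right-hand side is finite. Infinitely many points may be modified. In contrast with the Wiener case, there is no nondegeneracy hypothesis. To our knowledge neither (\ref{intro}) nor the sufficiency of the Sobolev condition alone was known. The Hilbert--Schmidt norm cannot be replaced by any weaker Schatten norm, and its expectation cannot be dispensed with.

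In fact we may conjugate the kernel $D_yv(x)$ by any positive multiplication operator before taking its norm. The gradient term can then be made to disappear for adapted intensities, so that one inequality covers both the Girsanov and the Ramer situations. We do not obtain a closed formula for the density. Also, our weights are deterministic, so we do not recover the part of \cite{pri12} in which the order of the points depends on the configuration.

The proof takes place on the discrete cube. As in the Bakry--\'Emery method \cite{be}, we integrate a Fisher information along a semigroup. The exceptional configurations are removed by a maximal function, a device used for Gaussian Sobolev spaces in \cite{abt}. The main new step is to split each flip rate at the current level of noise. The part below this level obeys an approximate chain rule, which allows us to integrate by parts against the inverse of a Jacobian matrix, as in the Malliavin calculus. The part above it is treated as side information.

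We proceed as follows. The results are stated in Section \ref{s2} and illustrated in Section \ref{s3}. Section \ref{s4} reduces them to an inequality for Bernoulli variables. The chain rule is proved in Section \ref{s5}, the Fisher information is estimated in Section \ref{s6}, and the proof is completed in Section \ref{s7}. In Section \ref{s8} we pass to the Wiener space and to transformations that move the configuration points.

\section{Main results}\label{s2}

Let $X$ be a standard Borel space with a diffuse $\sigma$-finite measure $\sigma$, and fix sets $X_k\uparrow X$ of finite measure. Let $\Omega^X$ be the space of subsets of $X$ having finitely many points in each $X_k$, with the Poisson measure $\pi_\sigma$. The letter $C$ denotes universal constants, which may change from line to line.

For finite measures we write $d_H(P,P')^2=\int(\sqrt{dP}-\sqrt{dP'})^2$. We use the following standard properties. The function $d_H$ is a metric which decreases under Markov kernels and is lower semicontinuous for weak convergence. Its square is jointly convex, is subadditive over products of probability measures, and is at most the total mass of $|P-P'|$. For probability measures, $|P(A)-P'(A)|\le d_H(P,P')$.

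We construct $\omega_\lambda$ by Poisson embedding; cf., for example, \cite{bm}. Let $\eta$ be a Poisson measure on $X\times\real_+$ with intensity $\sigma(dx)d\theta$. For measurable $\lambda:\Omega^X\times X\to\real_+$ put
\[
\omega=\{x:(x,\theta)\in\eta,\ \theta\le1\},\qquad
\omega_\lambda=\{x:(x,\theta)\in\eta,\ \theta\le\lambda(\omega\setminus\{x\},x)\}.
\]
The Mecke identity (cf.\ \cite{lp}, Chapter 4) gives
\begin{equation}\label{l1}
E\,\#\bigl((\omega_\lambda\triangle\omega_{\lambda'})\cap A\bigr)=E\int_A|\lambda-\lambda'|\,d\sigma .
\end{equation}

By a \emph{weight} we mean a deterministic measurable function $w$ which is bounded away from $0$ and $\infty$. For a process $v$ and a set $A$ of finite measure, let
\begin{equation}\label{bal}
N_v(A)=\inf_w\int_{A^2}E\bigl[1\wedge(D_yv(x))^2\bigr]\frac{w(y)}{w(x)}\,\sigma(dx)\sigma(dy),
\qquad [v]^2=\sup_{\sigma(A)<\infty}N_v(A).
\end{equation}
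For matrices, this minimization is known as balancing \cite{osborne}. The choice $w=1$ shows that $E\int v^2d\sigma+[v]^2\le\|v\|_{2,1}^2$.

\begin{theorem}\label{main}
Let $v=\sqrt\lambda-1\in L^2(\pi_\sigma\otimes\sigma)$. Then
\begin{equation}\label{maineq}
d_H\bigl(\Law(\omega_\lambda),\pi_\sigma\bigr)^2\le C\Bigl(E\int_Xv^2\,d\sigma+[v]^2\Bigr).
\end{equation}
\end{theorem}

Although (\ref{maineq}) is informative only when its right-hand side is small, it implies quasi-invariance without any smallness condition.

\begin{corollary}\label{qi}
Assume that the right-hand side of (\ref{maineq}) is finite, which holds in particular if $\sqrt\lambda-1\in\lee_{2,1}$. Then $\Law(\omega_\lambda)$ is absolutely continuous with respect to $\pi_\sigma$. If moreover $\lambda>0$, $\pi_\sigma\otimes\sigma$-a.e., the two measures are equivalent.
\end{corollary}

\begin{proof}
The set function $N_v$ is nondecreasing, and superadditive on disjoint sets. Given $\delta>0$, choose $A$ of finite measure such that
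\[
E\int_{X\setminus A}v^2d\sigma\le\delta,\qquad N_v(A)\ge[v]^2-\delta,
\]
and let $v'=v\mathbf 1_{X\setminus A}$. If $\sigma(B)<\infty$, extend a weight on $B\setminus A$ by a constant on $B\cap A$, and let this constant tend to $0$. This gives $N_{v'}(B)\le N_v(B\setminus A)\le\delta$. By Theorem \ref{main}, the configuration $\omega'=\omega_{(1+v')^2}=(\omega\cap A)\cup(\omega_\lambda\setminus A)$ satisfies
\begin{equation}\label{tail}
|P(\omega'\in G)-\pi_\sigma(G)|\le C\sqrt\delta\qquad\text{for all measurable }G.
\end{equation}

Suppose that $\pi_\sigma(G)=0$. Let $G'$ be the set of $\zeta\in\Omega^X$ such that, for some $k\ge0$ and some finite $S\subset\zeta\cap A$,
\[
\int_{A^k}\mathbf 1_G\bigl((\zeta\setminus S)\cup\{x_1,\ldots,x_k\}\bigr)\,\sigma(dx_1)\cdots\sigma(dx_k)>0 .
\]
The Mecke identity shows that $\pi_\sigma(G')=0$. One obtains $\omega_\lambda$ from $\omega'$ by removing points of $A$ and then adding finitely many points of $A$, whose conditional law is Poisson with an intensity dominated by $\sigma$ in the sense of null sets. Hence
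\[
P(\omega_\lambda\in G)\le P(\omega'\in G')\le C\sqrt\delta,
\]
and we let $\delta\to0$.

If $\lambda>0$ a.e., then given $(\omega,\omega')$ the event $\omega_\lambda=\omega'$ has probability
\[
e^{-\int_A(\lambda-1)^+d\sigma}\prod_{x\in\omega\cap A}\bigl(1\wedge\lambda(\omega\setminus\{x\},x)\bigr)>0\qquad\text{a.s.}
\]
Thus $P(\omega_\lambda\in G)=0$ implies $P(\omega'\in G)=0$, and (\ref{tail}) yields $\pi_\sigma(G)=0$.
\end{proof}

Theorem \ref{main} will be deduced from a dimension-free inequality on $\Sigma=\{-1,1\}^n$, equipped with the uniform measure $\mu$. For $\eps\in\Sigma$ let $\eps^j$ be obtained by changing the sign of $\eps_j$, and put $f^j(\eps)=f(\eps^j)$ and $D_jf=f^j-f$.

\begin{theorem}\label{cube}
Let $p:\Sigma\to[0,1/4]^n$ and $w_1,\ldots,w_n>0$. Draw $\eps$ from $\mu$, and form $Y$ by changing the sign of each $\eps_i$ with probability $p_i(\eps)$, independently given $\eps$. Then
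\begin{equation}\label{cubeeq}
d_H(\Law(Y),\mu)^2\le C\sum_{i,j=1}^n\frac{w_j}{w_i}\,E\bigl[(D_jp_i)^2\bigr].
\end{equation}
When $w_1=\cdots=w_n$, this holds for all $p:\Sigma\to[0,1]^n$.
\end{theorem}

\section{Examples}\label{s3}

We begin with the adapted case. Let $t:X\to\real$ be measurable, and suppose that $D_yv(x)=0$ whenever $t(y)>t(x)$. Taking $w=\exp(M\arctan t)$ in (\ref{bal}) and letting $M\to\infty$, we get by dominated convergence
\[
[v]^2\le E\int_{\{t(x)=t(y)\}}(D_yv(x))^2\,\sigma(dx)\sigma(dy).
\]
If the level sets of $t$ are $\sigma$-null, then $[v]=0$, and Corollary \ref{qi} only asks that the integral (\ref{sko}) have finite mean. If $t$ is integer valued, the intensity may depend arbitrarily on earlier periods, provided its dependence on the current period is square integrable. For deterministic $\lambda$ the left-hand side of (\ref{maineq}) equals $2-2\exp(-\frac12\int v^2d\sigma)$, so the order of the bound is optimal.

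Next let $X=\real^d$ with the Lebesgue measure, and
\[
\lambda(\omega,x)=\bigl(1-\phi(x)F(\omega-x)\bigr)^2,
\]
where $\phi\in L^2(\real^d)$, $0\le\phi\le1/2$, $0\le F\le1$ and $E\int(D_yF)^2dy<\infty$. By stationarity $v\in\lee_{2,1}$, so the law of this dependent thinning is equivalent to $\pi_\sigma$, whatever the range of $F$. If $\phi\notin L^1(\real^d)$ and $E[F]>0$, the mean number of removed points is infinite. Already for the Mat\'ern rule $F=\mathbf 1_{\{\omega\cap B(0,1)\ne\emptyset\}}$, two neighbors which are otherwise isolated influence each other, so that the analog of (\ref{cyc}) fails.

The following proposition shows that two natural relaxations of the Sobolev condition are false.

\begin{prop}\label{sharp}
For each of the following properties there is an intensity $\lambda$ with values in $[1/2,3/2]$ which has this property, satisfies $\int_Xv^2d\sigma\le1$ for all $\omega$, and makes $\Law(\omega_\lambda)$ singular with respect to $\pi_\sigma$:
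\begin{enumerate}
\item[(a)] for every $q>2$, the operator with kernel $D_yv(x)$ is bounded in the Schatten class of order $q$, uniformly in $\omega$;
\item[(b)] this operator almost surely has finite rank.
\end{enumerate}
\end{prop}

\begin{proof}
Let $X$ be a disjoint union of sets $A_k$, $k\ge1$, of measure $n_k\ge1$. Put
\[
Z_k=\frac{\#(\omega\cap A_k)-n_k}{\sqrt{n_k}},\qquad
\lambda(\omega,x)=1+\frac{h_k(Z_k)}{\sqrt{n_k}},\quad x\in A_k,
\]
where $h_k$ is smooth and $|h_k|\le2^{-k}$. Then $\int v^2d\sigma\le\sum_k4^{-k}$. The kernel $D_yv(x)$ is constant on each $A_k^2$ and zero elsewhere. Its $k$th block has rank at most one and norm at most $\|h_k'\|_\infty$.

As $n_k\to\infty$, the normalized number of points of $\omega_\lambda$ in $A_k$ converges in law to $Z+h_k(Z)$, where $Z$ is standard normal. By lower semicontinuity, for large $n_k$ the Hellinger distance on the block $A_k$ is at least half of $\delta_k=d_H(\Law(Z+h_k(Z)),\Law(Z))$. The blocks are independent, so by Kakutani's theorem \cite{kakutani} it suffices to arrange that $\sum_k\delta_k^2=\infty$.

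For (a), take $h_k(z)=\alpha_k\sin(M_kz)/M_k$ with $\alpha_k=(k+1)^{-1/2}$. By a change of variables, as $M_k\to\infty$,
\[
\delta_k^2\longrightarrow2-\frac1\pi\int_0^{2\pi}\sqrt{1+\alpha_k\cos z}\,dz\ge\alpha_k^2/C .
\]
It remains to take $M_k$ large and to note that $\sum\alpha_k^2=\infty$, while $\sum\alpha_k^q<\infty$ for $q>2$.

For (b), start from the function equal to $-2^{-k}$ on $[j2^{-k},(j+1)2^{-k})$ for odd $j$, and to $0$ for even $j$. Obtain $h_k$ by smoothing it in a closed neighborhood of its jumps of Gaussian measure less than $2^{-k-1}$. The even intervals have Gaussian measure $1/2$, and they contain $Z+h_k(Z)$ with probability at least $3/4$. Hence $\delta_k\ge1/4$. For large $n_k$ the $k$th block of $Dv$ is nonzero with probability at most $2^{-k}$, and the Borel--Cantelli lemma applies.
\end{proof}

\section{Reduction to Bernoulli variables}\label{s4}

A Poisson sample can be produced by tossing a fair coin at each point of a sample of twice the intensity. We apply Theorem \ref{cube} to these coins.

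\begin{proof}[Proof of Theorem \ref{main}]
Let $u$ be $\lambda-1$ truncated to $[-1/4,1/4]$. Then
\[
|\lambda-1-u|\le Cv^2,\qquad|u|\le C|v|,\qquad|D_yu(x)|\le C\bigl(1\wedge|D_yv(x)|\bigr).
\]
By (\ref{l1}), it is enough to bound the distance between $\Law(\omega_{1+u})$ and $\pi_\sigma$.

Suppose first that $\sigma(X)<\infty$. Condition on the positions $x_1,\ldots,x_n$ of the points $(x_i,\theta_i)\in\eta$ with $\theta_i\le2$. Let $\eps_i=1$ if $\theta_i\le1$, and $\eps_i=-1$ otherwise. Then $\eps$ is uniform and $\omega=\{x_i:\eps_i=1\}$. The variable $u_i=u(\omega\setminus\{x_i\},x_i)$ does not depend on $\eps_i$. The configuration $\omega_{1+u}$ is encoded by the vector $Y$ of Theorem \ref{cube} with $p_i=(\eps_iu_i)^-$, and
\[
|D_ip_i|=|u_i|,\qquad|D_jp_i|\le|D_{x_j}u(\omega\setminus\{x_i,x_j\},x_i)|,\quad j\ne i.
\]
Apply (\ref{cubeeq}) with $w_i=w(x_i)$ and average over the positions. Convexity of $d_H^2$ and the Mecke identity give
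\begin{equation}\label{fin}
d_H(\Law(\omega_{1+u}),\pi_\sigma)^2\le C\,E\Bigl[2\int_Xu^2d\sigma+4\int_{X^2}(D_yu(x))^2\frac{w(y)}{w(x)}\,\sigma(dx)\sigma(dy)\Bigr].
\end{equation}

In the general case apply (\ref{fin}) on $X_k$ to $u^{(k)}(x)=E[u(x)\mid\omega\cap X_k]$. This conditional expectation commutes with $D_y$ for $y\in X_k$. By Jensen's inequality and optimization in $w$, the resulting bound is at most $C(E\int v^2d\sigma+[v]^2)$. For fixed $m$ we have $E\int_{X_m}|u^{(k)}-u|\,d\sigma\to0$ as $k\to\infty$. By (\ref{l1}), the same bound therefore holds for the restrictions of $\omega_{1+u}$ and $\omega$ to $X_m$. Finally, the Hellinger distances of these restrictions increase to the full distance as $m\to\infty$, by martingale convergence.
\end{proof}

\section{A chain rule for finite differences}\label{s5}

In Sections \ref{s5}--\ref{s7}, $E$ is the expectation under $\mu$, $|\cdot|$ is the Euclidean norm of a vector, and $\|\cdot\|$ is the Hilbert--Schmidt norm of a matrix. The operators $D_i$ commute and are self-adjoint. For $\rho:\Sigma\to\real_+^n$ define the Markov kernel
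\[
Q_\rho g(\eps)=\Bigl(e^{\sum_i\rho_i(\eps)D_i}g\Bigr)(\eps),
\]
where the numbers $\rho_i(\eps)$ are held fixed when the exponential acts on $g$. This kernel flips the $i$th coordinate a Poisson number of times, with mean $\rho_i(\eps)$.

In this section and the next we fix $s_1,\ldots,s_n>0$ and $b:\Sigma\to[0,1/2]^n$, and we set
\begin{equation}\label{not}
Q=Q_{s+b},\quad\nabla_j=\sqrt{s_j}\,D_j,\quad K_{ij}=\frac{\nabla_jb_i}{\sqrt{s_i}},\quad r_i=\sum_jK_{ij}^2,\quad c_j=\sum_iK_{ij}^2 .
\end{equation}
We also put
\[
\alpha_{ij}=\tfrac12\bigl(1-e^{-2D_jb_i}\bigr),\qquad B_{ij}=\sqrt{s_j/s_i}\;\alpha_{ij},
\]
and we let $A$ be the matrix $B$ with the signs of its diagonal entries reversed. Since $|D_jb_i|\le1/2$, the entries $A_{ij}$ and $B_{ij}$ are $3$-Lipschitz functions of $K_{ij}$ vanishing at $0$. The matrix $I+A$ will play the role of a Jacobian. Finally,
\[
T_jg=Q_{s+b^j}\,g-Qg
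\]
measures the effect of the $j$th coordinate through the rates alone.

\begin{lemma}\label{chain}
Let $g:\Sigma\to\real$ and $\bar g=(Q(g^2))^{1/2}$. The following hold at every point of $\Sigma$.
\begin{enumerate}
\item[(i)] $\sum_i(Q\nabla_ig)^2\le\bar g^2$.
\item[(ii)] If $c_j\le4s_j$, then $|T_jg|\le C\bar g$ and
\[
\Bigl|\sqrt{s_j}\,T_jg-\sum_iB_{ij}Q\nabla_ig\Bigr|\le C\bar g\,\frac{c_j}{\sqrt{s_j}} .
\]
\item[(iii)] If $U\in\real^n$ is supported in $\{l:c_l\le4s_l\}$, then
\[
\Bigl|\sum_lU_l\nabla_l(Qg)-\sum_i\bigl((I+A)U\bigr)_iQ\nabla_ig\Bigr|
\le C\bar g\biggl(\sum_l\frac{|U_l|c_l}{\sqrt{s_l}}+\Bigl(\sum_l\frac{U_l^2c_l}{s_l}\Bigr)^{1/2}\biggr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\eps$ and work in $L^2$ of the probability measure $g\mapsto Qg(\eps)$, in which $g$ has norm $\bar g(\eps)$. Under this measure the coordinates $y_i$ are independent, with means $m_i=\eps_ie^{-2(s_i+b_i)}$. Let
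\[
\chi_i=\frac{y_i-m_i}{\sqrt{1-m_i^2}},\qquad\beta_i=\frac{-2m_i}{\sqrt{1-m_i^2}},\qquad e(\kappa)=\prod_i(1+\kappa_i\chi_i).
\]
The products $\prod_{i\in S}\chi_i$ are orthonormal, and
\[
s_i\beta_i^2=\frac{4s_i}{e^{4(s_i+b_i)}-1}\le1 .
\]
The product measure with means $m_i(1-2\alpha_i)$ has density $e(\kappa)$, where $\kappa_i=\alpha_i\beta_i$. In particular $QD_ig=\beta_i\langle g,\chi_i\rangle$, and (i) follows from Bessel's inequality.

Let $\kappa^{(j)}=(\alpha_{ij}\beta_i)_i$. Then $T_jg=\langle g,e(\kappa^{(j)})-1\rangle$ and $|\kappa^{(j)}|^2\le9c_j/s_j$. For $|\kappa|\le6$, orthonormality gives
\begin{equation}\label{expv}
\|e(\kappa)-1\|_{L^2}\le C|\kappa|,\qquad\|e(\kappa)-1-\kappa\cdot\chi\|_{L^2}\le C|\kappa|^2 .
\end{equation}
Since $\sqrt{s_j}\,\langle g,\kappa^{(j)}\cdot\chi\rangle=\sum_iB_{ij}Q\nabla_ig$, this proves (ii).

For (iii), let $\hat\kappa^{(l)}$ be $\kappa^{(l)}$ with its $l$th entry replaced by zero. Under the measure $g\mapsto Qg(\eps^l)$, the $l$th mean is $-m_l(1-2\alpha_{ll})$. This measure therefore has density
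\[
\bigl(1+(1-\alpha_{ll})\beta_l\chi_l\bigr)\,e(\hat\kappa^{(l)}).
\]
The part of degree one in $\chi$ contributes $\sum_i(I+A)_{il}Q\nabla_ig$ to $\nabla_l(Qg)$. The difference in (iii) is thus the scalar product of $g$ with
\[
\sum_lU_l\sqrt{s_l}\,\bigl(e(\hat\kappa^{(l)})-1-\hat\kappa^{(l)}\cdot\chi\bigr)+\sum_lU_l'\,\chi_l\bigl(e(\hat\kappa^{(l)})-1\bigr),
\]
where $U_l'=U_l\sqrt{s_l}\,\beta_l(1-\alpha_{ll})$ satisfies $|U_l'|\le C|U_l|$. The first sum is estimated by (\ref{expv}) and the triangle inequality. In the second, the coefficient of $\prod_{i\in S}\chi_i$, for $|S|=k\ge2$, is $\sum_{l\in S}U_l'\prod_{i\in S\setminus\{l\}}\kappa_i^{(l)}$. By the Cauchy--Schwarz inequality over $l\in S$, the squared norm of the second sum is at most
\[
\sum_l(U_l')^2\sum_{k\ge2}\frac{k\,|\kappa^{(l)}|^{2(k-1)}}{(k-1)!}\le C\sum_l\frac{U_l^2c_l}{s_l}. \qedhere
\]
\end{proof}

\section{Integration by parts}\label{s6}

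For $f:\Sigma\to\real_+$ we use the Fisher information
\[
J(f)=E\sum_j\frac{(\nabla_jf)^2}{f+f^j},
\]
with $0/0=0$. It is convex and positively homogeneous, hence subadditive, and it is invariant under sign changes of the coordinates. For $V:\Sigma\to\real_+$ let $f_V$ be the density of the image of $V^2\mu$ under $Q$, that is, $E[f_Vg]=E[V^2Qg]$ for all $g$. In the next statement, $r_i^i(\eps)=r_i(\eps^i)$.

\begin{prop}\label{ibp}
Assume that $r_i\le s_i$ on $\Sigma$ for all $i$. There is a function $\Xi\ge0$, depending only on $s$ and $b$, such that
\begin{equation}\label{xi}
E[\Xi]\le C\,E\Bigl[\sum_l\|\nabla_lK\|^2+\sum_js_j\Bigl(1\wedge\frac{c_j}{s_j}\Bigr)^2+\sum_i\frac{r_i^2}{s_i}\Bigr],
\end{equation}
and such that
\begin{equation}\label{ibpeq}
J(f_V)\le C\,E\bigl[|\nabla V|^2+V^2\Xi\bigr]
\end{equation}
for every $V\ge0$ vanishing outside the set $\{\sum_i(r_i+r_i^i)\le12^{-2}\}$.
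\end{prop}

\begin{proof}
\emph{Step 1: a truncated inverse.} Let
\[
\vartheta(t)=1\wedge(2-t)^+,\qquad\vartheta_j=\vartheta\bigl(\sqrt{c_j/s_j}\bigr),\qquad\Theta=\diag(\vartheta_j).
\]
The function $\vartheta_j$ does not depend on $\eps_j$, and it vanishes when $c_j\ge4s_j$. Define
\[
M=\vartheta(12\|K\|)\,(I+A\Theta)^{-1}B\Theta,\qquad N=\Theta M,
\]
with $M=0$ when $\|K\|\ge1/6$. For $\|K\|\le1/6$ we have $\|A\|=\|B\|\le1/2$, so $M$ is well defined and $\|M\|\le1$. The identity $M=\vartheta(12\|K\|)B\Theta-A\Theta M$ gives the following bound on the rows:
\begin{equation}\label{rows}
|N_{i\cdot}|\le|M_{i\cdot}|\le6\sqrt{r_i}\le6\sqrt{s_i}.
\end{equation}

We claim that $\|D_lN\|\le C\|D_lK\|$. The factor $\vartheta_j$ is an $s_j^{-1/2}$-Lipschitz function of the $j$th column of $K$. Where it is nonzero, the $j$th columns of $A$ and $B$ have norm at most $6\sqrt{s_j}$. Hence $A\Theta$ and $B\Theta$ are $9$-Lipschitz functions of $K$, and by the resolvent identity $M$ is a $C$-Lipschitz function of $K$. Finally, $D_lN=\Theta^lD_lM+(D_l\Theta)M$, and by (\ref{rows}),
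\[
\|(D_l\Theta)M\|^2\le\sum_j\frac{|D_lK_{\cdot j}|^2}{s_j}\,36s_j=36\|D_lK\|^2 .
\]
This proves the claim. Now set
\[
\Xi=\sum_j\Bigl(\sum_l\nabla_lN_{lj}\Bigr)^2+\sum_js_j\Bigl(1\wedge\frac{c_j}{s_j}\Bigr)^2+\sum_i\frac{r_i^2}{s_i}.
\]
As the $\nabla_l$ commute and are self-adjoint, we have the Skorohod-type bound
\[
E\Bigl(\sum_l\nabla_lN_{lj}\Bigr)^2=\sum_{l,m}E[\nabla_mN_{lj}\,\nabla_lN_{mj}]\le\sum_{l,m}E(\nabla_mN_{lj})^2,
\]
and (\ref{xi}) follows. We also note that
\begin{equation}\label{heavy}
\sum_js_j(1-\vartheta_j)^2+\sum_{j:\,\vartheta_j>0}\frac{c_j^2}{s_j}\le C\,\Xi .
\end{equation}

\emph{Step 2: duality.} Write $f=f_V$ and $J=J(f)$, and let
\[
g_j=\frac{\nabla_jf}{f+f^j},\qquad\bar g_j=(Q(g_j^2))^{1/2},\qquad G=\Bigl(\sum_j\bar g_j^2\Bigr)^{1/2}.
\]
The function $g_j$ is odd in $\eps_j$. Hence
\[
J=2E\Bigl[f\sum_jg_j^2\Bigr]=2E[V^2G^2],\qquad
J=\sum_jE[f\,\nabla_jg_j]=-2\sum_j\sqrt{s_j}\,E[V^2Qg_j].
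\]
We write $I_1\approx I_2$ when
\[
|I_1-I_2|\le C\,E\bigl[VG\bigl(|\nabla V|+V\sqrt\Xi\bigr)\bigr].
\]
This bound is at most $C\sqrt J\,(E[|\nabla V|^2+V^2\Xi])^{1/2}$, so it suffices to prove that $J\approx0$.

\emph{Step 3: a first integration by parts.} We have $V^2-\vartheta_jVV^j=(1-\vartheta_j)V^2-\vartheta_jVD_jV$. By (\ref{heavy}) and the Cauchy--Schwarz inequality in $j$,
\[
J\approx-2\sum_j\sqrt{s_j}\,E[\vartheta_jVV^jQg_j].
\]
The factor $\vartheta_jVV^j$ does not depend on $\eps_j$, while the oddness of $g_j$ gives $Qg_j+(Qg_j)^j=-T_jg_j$. The right-hand side is therefore equal to $\sum_j\sqrt{s_j}\,E[\vartheta_jVV^jT_jg_j]$. The first bound in Lemma \ref{chain}(ii) allows us to replace $V^j$ by $V$. The second bound and (\ref{heavy}) then yield
\begin{equation}\label{step3}
J\approx E\Bigl[V^2\sum_{i,j}(B\Theta)_{ij}H_{ij}\Bigr],\qquad\text{where }H_{ij}=Q\nabla_ig_j .
\end{equation}
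By Lemma \ref{chain}(i), $\|H\|\le G$.

\emph{Step 4: a second integration by parts.} On $\{V>0\}$ let
\[
\Lambda=\diag\bigl((V\wedge V^l)^2/V^2\bigr),\qquad U=\Lambda N .
\]
On this set $\|K\|\le1/12$, so $(I+A\Theta)M=B\Theta$, and consequently
\[
B\Theta=(I+A)U+(I-\Theta)M+(I+A)(I-\Lambda)N .
\]
We have $0\le V^2-(V\wedge V^l)^2\le2V|D_lV|$. Together with (\ref{rows}) and (\ref{heavy}), this gives
\[
\|(I-\Theta)M\|\le C\sqrt\Xi,\qquad V\|(I-\Lambda)N\|\le C|\nabla V|.
\]
We may thus replace $B\Theta$ by $(I+A)U$ in (\ref{step3}).

Apply Lemma \ref{chain}(iii) to $g_j$ and the $j$th column of $U$, and sum over $j$. By (\ref{rows}), the total error is at most
\[
CG\biggl(\sum_{l:\,\vartheta_l>0}\frac{\sqrt{r_l}\,c_l}{\sqrt{s_l}}+\Bigl(\sum_{l:\,\vartheta_l>0}\frac{r_lc_l}{s_l}\Bigr)^{1/2}\biggr)\le CG\sqrt\Xi .
\]
Here we used (\ref{heavy}), $2r_lc_l\le r_l^2+c_l^2$, and the fact that $\sum_lr_l\le1$ on $\{V>0\}$. Since $V\wedge V^l$ does not depend on $\eps_l$, we arrive at
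\[
J\approx E\sum_{j,l}(V\wedge V^l)^2N_{lj}\,\nabla_l(Qg_j)=E\sum_jQg_j\sum_l(V\wedge V^l)^2\,\nabla_lN_{lj}.
\]
By (\ref{rows}), replacing $(V\wedge V^l)^2$ by $V^2$ changes the last integrand by at most
\[
2VG\sum_l|\nabla_lV|\,|D_lN_{l\cdot}|\le CVG\,|\nabla V|\Bigl(\sum_l(r_l+r_l^l)\Bigr)^{1/2}\le CVG\,|\nabla V| .
\]
After this replacement the integrand is bounded by $V^2G\sqrt\Xi$, by the definition of $\Xi$. Hence $J\approx0$.
\end{proof}

\section{Semigroup interpolation}\label{s7}

We now prove Theorem \ref{cube}. Let
\[
L=\sum_jw_jD_j,\qquad P_t=e^{tL},\qquad\Gamma(f)=\sum_jw_j(D_jf)^2,
\]
so that $E[\Gamma(f)]=-2E[fLf]$. We first collect some standard estimates. We have
\begin{equation}\label{loc}
t\,\Gamma(P_tf)\le P_t(f^2),\qquad P_t(f^2)-(P_tf)^2\le tP_t\Gamma(f).
\end{equation}
The first is Lemma \ref{chain}(i) with $b=0$ and $s_i=w_it$. The second is the Efron--Stein inequality, as $P_t$ flips the $j$th coordinate with probability at most $w_jt$. Expansion in Walsh functions gives
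\begin{equation}\label{spec1}
E(LP_tf)^2\le\frac{E(f-P_tf)^2}{t^2},\qquad E(f-P_tf)^2\le tE[\Gamma(f)],\qquad\int_0^\infty E(f-P_tf)^2\,\frac{dt}{t^2}\le E[\Gamma(f)],
\end{equation}
as well as
\begin{equation}\label{spec2}
\sum_{j,l}w_jw_lE(D_lD_jf)^2=4E(Lf)^2,\qquad\int_0^\infty E[\Gamma(P_tf)]\,dt\le E[f^2].
\end{equation}
We also need the maximal inequality (cf.\ \cite{stein})
\begin{equation}\label{max}
E\Bigl[\sup_{t\ge0}(P_tf)^2\Bigr]\le4E[f^2].
\end{equation}
It follows from Doob's inequality, since $P_tf$ is the average of the reverse martingales $E[f\mid\eps_j:\tau_j>t]$ over independent exponential times $\tau_j$ of rates $2w_j$.

The next lemma controls the large rows and columns of $K$ using only a first moment. For $a\ge0$ and $s>0$ let
\[
\psi_s(a)=\frac{as}{a+s},\qquad\text{so that}\quad\partial_s\psi_s(a)=\varphi(a/s),\quad\varphi(y)=\frac{y^2}{(1+y)^2}.
\]
We have $0\le\psi_s(a)\le a\wedge s$, $0\le\psi_s'\le1$ and $-2/s\le\psi_s''\le0$.

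\begin{lemma}\label{level}
For $h:\Sigma\to\real_+$ we have $\displaystyle\int_0^\infty E\Bigl(1\wedge\frac{P_th}{t}\Bigr)^2dt\le4E[h]$.
\end{lemma}

\begin{proof}
Since $\psi_t'$ is nonincreasing, $E[\psi_t'(P_th)\,LP_th]\ge0$. Hence
\[
\frac d{dt}E[\psi_t(P_th)]\ge E[\varphi(P_th/t)]\ge\frac14E\Bigl(1\wedge\frac{P_th}t\Bigr)^2 .
\]
We conclude by integration, as $0\le E[\psi_t(P_th)]\le E[h]$.
\end{proof}

Assume that $p$ takes values in $[0,1/4]^n$, and let $a_i=-\frac12\log(1-2p_i)\in[0,1/2]$. Then $Y$ is generated by the kernel $Q_a$, and $|D_ja_i|\le2|D_jp_i|$. Put
\[
R_i=\sum_j\frac{w_j}{w_i}(D_ja_i)^2,\qquad S_j=\sum_i\frac{w_j}{w_i}(D_ja_i)^2,\qquad\En=\sum_iE[R_i]=\sum_jE[S_j].
\]
We have to show that $d_H(\Law(Y),\mu)^2\le C\En$. For $t>0$ define
\[
s_i=w_it,\qquad b_i=P_t\bigl[\psi_{s_i}(a_i)\bigr],\qquad z_i=a_i+s_i-\psi_{s_i}(a_i),\qquad\rho_i=s_i+b_i+z_i .
\]
Thus $b_i$ is a smoothed version of the part of $a_i$ below the noise level $s_i$, and $z_i$ carries the rest. We use the notation (\ref{not}) for these $s$ and $b$, usually leaving the dependence on $t$ implicit. As $\rho_i=a_i+2s_i+(P_t-I)\psi_{s_i}(a_i)$, we have $\rho\to a$ when $t\to0$, and
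\begin{equation}\label{drift}
\partial_t\rho_i=2w_i+\ell_i,\qquad\ell_i=Lb_i+w_i(P_t-I)\varphi(a_i/s_i).
\end{equation}
By (\ref{loc}), $r_i=t\Gamma(b_i)/s_i\le s_i$. Since also $|D_jb_i|\le P_t|D_ja_i|$, Jensen's inequality gives
\begin{equation}\label{rc}
r_i\le s_i\wedge P_tR_i,\qquad c_j\le P_tS_j,\qquad\Bigl(\sum_i(r_i+r_i^i)\Bigr)^{1/2}\le P_tW,
\end{equation}
where $W=(\sum_i(R_i+R_i^i))^{1/2}$ satisfies $E[W^2]=2\En$. In particular Proposition \ref{ibp} applies at each time $t$. We denote the corresponding objects by $\Xi_t$ and $J_t$.

\begin{lemma}\label{lp}
We have
\[
\int_0^\infty E\Bigl[\sum_i\frac{\ell_i^2}{w_i}+\frac{\Xi_t}{t}+\sum_i\Gamma(\sqrt{z_i})\Bigr]dt\le C\En .
\]
\end{lemma}

\begin{proof}
Let $\Delta_i=(P_t-I)a_i$. By (\ref{loc}),
\[
P_t\bigl[(a_i-a_i(\eps))^2\bigr](\eps)\le\Delta_i(\eps)^2+s_iP_tR_i(\eps).
\]
A Taylor expansion of $\psi_{s_i}$ at $a_i(\eps)$ therefore gives
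\[
|(P_t-I)\psi_{s_i}(a_i)|\le s_i\wedge\bigl(|\Delta_i|+\Delta_i^2/s_i+P_tR_i\bigr)\le2|\Delta_i|+s_i\wedge P_tR_i,
\]
where the last step is checked separately for $|\Delta_i|\le s_i$ and $|\Delta_i|>s_i$. Using (\ref{spec1}), and Lemma \ref{level} with $h=R_i/w_i$, we obtain
\begin{equation}\label{Lb}
\int_0^\infty\frac{E(Lb_i)^2}{w_i}\,dt\le\int_0^\infty\biggl(\frac{8E[\Delta_i^2]}{w_it^2}+2w_iE\Bigl(1\wedge\frac{P_tR_i}{w_it}\Bigr)^2\biggr)dt\le16E[R_i].
\end{equation}
By (\ref{xi}), (\ref{spec2}) and (\ref{rc}),
\[
\frac{E[\Xi_t]}t\le C\sum_iE\Bigl[\frac{(Lb_i)^2}{w_i}+w_i\Bigl(1\wedge\frac{P_tS_i}{w_it}\Bigr)^2+w_i\Bigl(1\wedge\frac{P_tR_i}{w_it}\Bigr)^2\Bigr].
\]
The integral of the right-hand side is at most $C\En$, by (\ref{Lb}) and Lemma \ref{level}.

For the remaining terms, let $z_s(a)=a+s-\psi_s(a)$. Then $z_s(a)\ge\frac34(a+s)$ and $0\le z_s'(a)\le2a/(a+s)$. Hence for every $a>0$,
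\[
\int_0^\infty\bigl(\partial_a\sqrt{z_s(a)}\bigr)^2ds\le\frac43\int_0^\infty\frac{a^2\,ds}{(a+s)^3}\le1,\qquad
\int_0^\infty s\bigl(\partial_a\varphi(a/s)\bigr)^2ds=\int_0^\infty\varphi'(y)^2\,\frac{dy}y\le1 .
\]
Integrating in $a$ and using Minkowski's inequality, we get
\[
\int_0^\infty\bigl(D_j\sqrt{z_s(a_i)}\bigr)^2ds\le(D_ja_i)^2,\qquad\int_0^\infty s\bigl(D_j\varphi(a_i/s)\bigr)^2ds\le(D_ja_i)^2 .
\]
With $s=w_it$, the first inequality yields $\int_0^\infty\Gamma(\sqrt{z_i})\,dt\le R_i$. The second one and (\ref{spec1}) yield
\[
\int_0^\infty w_iE\bigl((P_t-I)\varphi(a_i/s_i)\bigr)^2dt\le\int_0^\infty w_it\,E\bigl[\Gamma(\varphi(a_i/s_i))\bigr]dt\le E[R_i].
\]
In view of (\ref{drift}) and (\ref{Lb}), this bounds the term in $\ell_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cube}]
We first remove the configurations on which $K$ becomes large. Let
\[
W_t^*=\sup_{t'\ge t}P_{t'}W,\qquad V_t=\vartheta(24W_t^*),\qquad t\ge0 .
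\]
The function $V_t$ takes values in $[0,1]$ and is nondecreasing and Lipschitz in $t$. By (\ref{rc}), it satisfies the support condition of Proposition \ref{ibp}. Moreover $|D_jW_t^*|\le\sup_{t'\ge0}|P_{t'}D_jP_tW|$. Hence (\ref{max}) and (\ref{spec2}) give
\begin{equation}\label{cut}
E[1-V_0^2]\le\mu(W_0^*>1/24)\le C\En,\qquad
\int_0^\infty E[\Gamma(V_t)]\,dt\le C\int_0^\infty E[\Gamma(P_tW)]\,dt\le C\En .
\end{equation}

Define $f_t$ by $E[f_tg]=E[V_t^2Q_\rho g]$. We estimate its Fisher information by conditioning on the flips produced by the rates $z_i$. For $k\in\inte^n$ let
\[
q_k=\prod_ie^{-z_i}\frac{z_i^{k_i}}{k_i!},
\]
which is a function on $\Sigma$. Since $\rho=(s+b)+z$,
\[
f_t(y)=\sum_kf_{V_t\sqrt{q_k}}\bigl((-1)^{k_1}y_1,\ldots,(-1)^{k_n}y_n\bigr).
\]
We have $\sum_kq_k=1$ and
\[
\sum_k\bigl(D_j\sqrt{q_k}\bigr)^2=2-2\exp\Bigl(-\frac12\sum_i\bigl(D_j\sqrt{z_i}\bigr)^2\Bigr)\le\sum_i\bigl(D_j\sqrt{z_i}\bigr)^2 .
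\]
Apply Proposition \ref{ibp} to each $V_t\sqrt{q_k}$, recalling that $\Xi_t$ does not depend on $k$. By subadditivity of $J_t$,
\[
J_t(f_t)\le C\,E\Bigl[t\,\Gamma(V_t)+t\sum_i\Gamma(\sqrt{z_i})+\Xi_t\Bigr].
\]
Lemma \ref{lp} and (\ref{cut}) now show that
\begin{equation}\label{fisher}
\int_0^\infty J_t(f_t)\,\frac{dt}t\le C\En .
\end{equation}

Next let $\Psi(y)=(y-1)^2/(y+1)$ and $\Phi(t)=E[\Psi(f_t)]$. For $y,y'\ge0$,
\[
\Psi(y)\ge(\sqrt y-1)^2,\qquad|\Psi'(y)|\le3,\qquad|\Psi'(y)-\Psi'(y')|\le\frac{8|y-y'|}{y+y'} .
\]
With $g=\Psi'(f_t)$, relation (\ref{drift}) gives, for almost every $t$,
\[
\Phi'(t)=E\bigl[\partial_t(V_t^2)\,Q_\rho g\bigr]+2E[f_tLg]+\sum_iE\bigl[V_t^2\ell_i\,Q_\rho D_ig\bigr].
\]
The second term equals $-\sum_iw_iE[D_if_t\,D_ig]$, and its absolute value is at most $8J_t(f_t)/t$. The square of the third term is at most
\[
\Bigl(\sum_i\frac{E[\ell_i^2]}{w_i}\Bigr)\sum_iw_iE\bigl[f_t(D_ig)^2\bigr]\le\Bigl(\sum_i\frac{E[\ell_i^2]}{w_i}\Bigr)\frac{64J_t(f_t)}t .
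\]
Since $V_t$ is nondecreasing, (\ref{cut}), (\ref{fisher}) and Lemma \ref{lp} imply $\int_0^\infty|\Phi'(t)|\,dt\le C\En$.

As $t\to\infty$ all the rates $\rho_i$ tend to infinity, so $f_t$ converges to a constant in $[E[V_0^2],1]$. Thus $\Phi(\infty)\le C\En$. As $t\to0$, $f_t$ converges to the density $f_0$ of the image of $V_0^2\mu$ under $Q_a$. Consequently
\[
d_H(f_0\mu,\mu)^2\le\Phi(0+)\le C\En .
\]
Finally, $\Law(Y)-f_0\mu$ is a nonnegative measure of mass $E[1-V_0^2]\le C\En$. This proves (\ref{cubeeq}) for $p$ with values in $[0,1/4]^n$.

It remains to treat equal weights and general $p$. Let $\bar p_i=E[p_i]$. Replacing $Y_i$ by $-Y_i$ if necessary, we may assume that $\bar p_i\le1/2$. Set $p_i'=p_i\wedge\frac14$ if $\bar p_i\le1/8$, and $p_i'=\bar p_i$ otherwise. In both cases the squared Hellinger distance between the Bernoulli laws of parameters $p_i$ and $p_i'$ is at most $C(p_i-\bar p_i)^2$. By the Poincar\'e inequality, the squared distance between the laws of $Y$ for $p$ and for $p'$ is then at most $C\sum_{i,j}E(D_jp_i)^2$. The flips with constant probabilities can be performed last, by a kernel that preserves $\mu$. The case already proved applies to the others, since $|D_jp_i'|\le|D_jp_i|$.
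\end{proof}

\section{Link with the Wiener space}\label{s8}

As the constant in Theorem \ref{main} does not depend on $\sigma$, the inequality survives the Gaussian limit. Let $\gamma$ be the standard Gaussian measure on $\real^{\inte}$, and let $\dee_{2,1}(\ell^2)$ be the Malliavin--Sobolev space of $\ell^2$-valued shifts.

\begin{prop}\label{wiener}
For every $u\in\dee_{2,1}(\ell^2)$,
\[
d_H\bigl((I+u)_*\gamma,\gamma\bigr)^2\le C\int\bigl(|u|^2+\|\nabla u\|^2\bigr)\,d\gamma .
\]
\end{prop}

\begin{proof}
By density and lower semicontinuity we may take $u\in C_c^\infty(\real^m;\real^m)$. Let $X$ be the disjoint union of sets $A_1,\ldots,A_m$ of measure $n$, and let $Z$ be the vector of normalized counts of $\omega$, as in Proposition \ref{sharp}. For large $n$ put $\lambda=1+u_i(Z)/\sqrt n$ on $A_i$. For $x\in A_i$ and $y\in A_j$,
\[
v(x)=\frac{u_i(Z)}{2\sqrt n}+O(n^{-1}),\qquad D_yv(x)=\frac{\partial_ju_i(Z)}{2n}+O(n^{-3/2}).
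\]
Hence $4\|v\|_{2,1}^2$ converges to the integral in the statement as $n\to\infty$. The normalized counts of $\omega_\lambda$ differ from $Z+u(Z)$ by a term tending to zero in probability. Theorem \ref{main} and lower semicontinuity complete the proof.
\end{proof}

Corollary \ref{qi}, on the other hand, does not pass to the limit: the shift $u(\xi)=(-\xi_1,0,0,\ldots)$ has a singular image. In the Poisson case, the randomness of the added and removed points rules out such a collapse.

We finally return to transformations which move the configuration points, as in \cite{pri12}. Let $X=\real^d$ with the Lebesgue measure, and let
\[
\tau_*(\omega)=\sum_{x\in\omega}\delta_{x+h(\omega\setminus\{x\},x)} .
\]
We call $h:\Omega^X\times X\to\real^d$ \emph{smooth and local} if it is bounded, if $h(\omega,x)=\mathbf 1_B(x)h(\omega\cap B,x)$ for some ball $B$, and if each map $(x_0,\ldots,x_k)\mapsto h(\{x_1,\ldots,x_k\},x_0)$ extends to a $C^1$ function on $(\real^d)^{k+1}$. The following bound involves neither $B$ nor the size of the displacement.

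\begin{corollary}\label{disp}
If $h$ is smooth and local, then
\[
d_H\bigl(\Law(\tau_*(\omega)),\pi_\sigma\bigr)^2\le C\,E\sum_{x,y\in\omega}\bigl\|\partial_y[h(\omega\setminus\{x\},x)]\bigr\|^2,
\]
where $\partial_y$ is the derivative in the position of the point $y$, and the terms $y=x$ are included.
\end{corollary}

\begin{proof}
We may assume that the right-hand side is finite. Let $(x_i)$ enumerate a Poisson sample, and let $(\xi_i)$ be independent standard Gaussian vectors of $\real^d$. For every $T>0$, the configuration $\omega=\{x_i+T\xi_i\}$ has law $\pi_\sigma$. Given $(x_i)$, the transformation $\tau_*$ is induced by the shift $I+u$ of $\xi$, where
\[
u_i(\xi)=T^{-1}h\bigl(\omega\setminus\{x_i+T\xi_i\},x_i+T\xi_i\bigr).
\]
For almost every $(x_i)$ this shift is a.s.\ $C^1$ in each finite set of coordinates, and both $u$ and $\nabla u$ are square integrable. It therefore belongs to $\dee_{2,1}(\ell^2)$; cf.\ \cite{bogachev}, Chapter 5. Apply Proposition \ref{wiener} and average over $(x_i)$. We obtain the desired bound with the additional term
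\[
CT^{-2}E\sum_{x\in\omega}|h(\omega\setminus\{x\},x)|^2,
\]
which vanishes as $T\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abt} Ambrosio, L., Bru\`e, E. and Trevisan, D. (2018). Lusin type approximation of Sobolev by Lipschitz functions, in Gaussian and $RCD(K,\infty)$ spaces. \emph{Adv. Math.} \textbf{339} 426--452.

\bibitem{be} Bakry, D. and \'Emery, M. (1985). Diffusions hypercontractives. In \emph{S\'eminaire de Probabilit\'es XIX. Lecture Notes in Math.} \textbf{1123} 177--206. Springer, Berlin.

\bibitem{bogachev} Bogachev, V. I. (1998). \emph{Gaussian Measures}. Amer. Math. Soc., Providence, RI.

\bibitem{bm} Br\'emaud, P. and Massouli\'e, L. (1996). Stability of nonlinear Hawkes processes. \emph{Ann. Probab.} \textbf{24} 1563--1588.

\bibitem{cd} Coutin, L. and Decreusefond, L. (2023). Invertibility of functionals of the Poisson process and applications. arXiv:2307.02887.

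\bibitem{js} Jacod, J. and Shiryaev, A. N. (2003). \emph{Limit Theorems for Stochastic Processes}, 2nd ed. Springer, Berlin.

\bibitem{kakutani} Kakutani, S. (1948). On equivalence of infinite product measures. \emph{Ann. of Math.} \textbf{49} 214--224.

\bibitem{kusuoka} Kusuoka, S. (1982). The nonlinear transformation of Gaussian measure on Banach space and its absolute continuity. I. \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} \textbf{29} 567--597.

\bibitem{lp} Last, G. and Penrose, M. (2018). \emph{Lectures on the Poisson Process}. Cambridge Univ. Press, Cambridge.

\bibitem{nicaise} Nicaise, F. (2003). Anticipative direct transformations on the Poisson space. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{39} 557--592.

\bibitem{osborne} Osborne, E. E. (1960). On pre-conditioning of matrices. \emph{J. ACM} \textbf{7} 338--345.

\bibitem{picard} Picard, J. (1996). Transformations et \'equations anticipantes pour les processus de Poisson. \emph{Ann. Math. Blaise Pascal} \textbf{3} 111--123.

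\bibitem{pri96} Privault, N. (1996). Girsanov theorem for anticipative shifts on Poisson space. \emph{Probab. Theory Related Fields} \textbf{104} 61--76.

\bibitem{pri12} Privault, N. (2012). Girsanov identities for Poisson measures under quasi-nilpotent transformations. \emph{Ann. Probab.} \textbf{40} 1009--1040.

\bibitem{ramer} Ramer, R. (1974). On nonlinear transformations of Gaussian measures. \emph{J. Funct. Anal.} \textbf{15} 166--187.

\bibitem{schuh} Schuhmacher, D. (2007). Distance estimates for dependent thinnings of point processes with densities. arXiv:math/0701728.

\bibitem{skorohod} Skorohod, A. V. (1957). On the differentiability of measures which correspond to stochastic processes. I. \emph{Theory Probab. Appl.} \textbf{2} 407--432.

\bibitem{stein} Stein, E. M. (1970). \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}. Princeton Univ. Press, Princeton, NJ.

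\bibitem{takahashi} Takahashi, Y. (1990). Absolute continuity of Poisson random fields. \emph{Publ. Res. Inst. Math. Sci.} \textbf{26} 629--647.

\bibitem{uz} \"Ust\"unel, A. S. and Zakai, M. (2000). \emph{Transformation of Measure on Wiener Space}. Springer, Berlin.

\bibitem{zz} Zakai, M. and Zeitouni, O. (1992). When does the Ramer formula look like the Girsanov formula? \emph{Ann. Probab.} \textbf{20} 1436--1440.

\end{thebibliography}

\end{document}
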